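\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\ar{\operatorname{area}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Invariants and common unfoldings of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two convex polyhedra of equal surface area need not have a common
unfolding, even if arbitrary polygonal cuts and overlaps are allowed. The regular
octahedron has no common unfolding with the regular tetrahedron, the cube or the
regular dodecahedron. Given any convex polyhedron, almost every other one has no
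common unfolding with it. We also confirm a conjecture of Arseneva, Demaine,
Kamata and Uehara on doubly covered triangles. The proofs adapt the area-like
invariants that Kiss and Laczkovich attach to polygons with sides of given
directions.
\end{abstract}

\noindent\textbf{MSC Classification (2020):} Primary: 52B45, Secondary: 52B10, 52C20

\section{Introduction and main results}
It follows from the Wallace--Bolyai--Gerwien theorem that if two polyhedral
surfaces have the same area, then either can be cut into finitely many polygons
which can be reassembled to form the other. This note concerns the question
whether a single piece suffices.

By a {\it polyhedron} we mean the boundary of a three-dimensional convex
polytope, or a doubly covered convex polygon. The {\it curvature} $\ka(v)$ of a
point $v$ of a polyhedron is $2\pi$ minus the total angle at $v$. It is positive
at the vertices and zero elsewhere, and the curvatures add up to $4\pi$.

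Cut a polyhedron $Q$ along a tree which consists of finitely many geodesic
segments and contains every vertex. The result is a flat closed disc $P$ with
polygonal boundary, called an {\it unfolding} of $Q$. It has an orientation
preserving, locally isometric map $z\colon P\to\cc$, its {\it development}. The
cuts may cross the faces, and we do not require $z$ to be injective. Two
polyhedra have a {\it common unfolding} if an unfolding of one is isometric to
an unfolding of the other.

Many common unfoldings are known \cite[Chapter 25]{DO}. The difficulty lies in
excluding one, since there is no bound on the number of its sides. Demaine and
O'Rourke asked whether two different Platonic solids can have a common unfolding
\cite[Open Problem 25.6]{DO}. Horiyama and Uehara \cite{HU} showed that the
regular tetrahedron cannot be folded from a net obtained by cutting another
Platonic solid along its edges. On the other hand, the cube has common
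unfoldings with tetrahedra that are extremely close to regular \cite{SHU}.

The broader question is whether {\it any} two polyhedra of equal area have a
common unfolding; see \cite{ADKU}, \cite{C} and \cite{DD}. Chung et al.\ \cite{C}
proved that two successive steps of unfolding and regluing always suffice, if
the intermediate surface need not be convex. Arseneva, Demaine, Kamata and Uehara
\cite{ADKU} conjectured that one step does not suffice for doubly covered
triangles whose angles are rationally independent algebraic numbers. They
excluded common unfoldings with fewer than $300$ sides. We know of no earlier
result which excludes all common unfoldings of a pair of equal area.

Our first theorem answers the broader question in the negative.
\begin{theorem}\label{t1}
The regular octahedron has no common unfolding with a regular tetrahedron, with
a cube, or with a regular dodecahedron.
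\end{theorem}

In fact, having no common unfolding is the typical situation. To state this, we
attach a field to a polyhedron $Q$. Place each face of $Q$ in $\cc$, and take the
quotients $a/b$, where $a$ and $b$ are side vectors of the same face. Let $K(Q)$
be the field generated by these quotients and their complex conjugates. It is
finitely generated, it is closed under conjugation, and it depends only on the
similarity class of $Q$. For example, put $\zeta_m=e^{2\pi i/m}$. If all faces of
$Q$ are regular $m$-gons, then $K(Q)=\qq(\zeta_m)$.

\begin{theorem}\label{t2}
Let $Q$ be an arbitrary polyhedron.
\begin{enumerate}[{\rm (i)}]
\item If $e^{2i\theta_1}$ and $e^{2i\theta_2}$ are algebraically independent over
$K(Q)$, then $Q$ has no common unfolding with a doubly covered triangle having
angles $\theta_1$ and $\theta_2$.
\item Let $n\ge 4$. For almost every choice of $n$ points in $\rr^3$, no
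polyhedron similar to the boundary of their convex hull has a common unfolding
with $Q$.
\end{enumerate}
\end{theorem}
The conjecture of \cite{ADKU} is a special case of (i).
\begin{cor}\label{c1}
Let $\theta_1,\theta_2$ be two angles of a triangle, and let $\theta_3,\theta_4$
be two angles of another. If $\theta_1,\ldots,\theta_4$ are algebraic and
linearly independent over $\qq$, then the two doubly covered triangles have no
common unfolding.
\end{cor}

All these statements come from one arithmetic condition. Let $Q_1,Q_2$ be
polyhedra, and let $A$ be a subset of the disjoint union of their vertex sets. We
call $A$ {\it odd} if, for some choice of signs, $\sum_{v\in A}\pm\ka(v)$ is an
odd multiple of $\pi$. Our main result is the following.
\begin{theorem}\label{t3}
Suppose that $Q_1$ and $Q_2$ have a common unfolding, and that there are no six
pairwise disjoint odd sets. Let $K$ be the field generated by $K(Q_1)$ and
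$K(Q_2)$, and let $\ell_j$ be the length of an edge of $Q_j$ $(j=1,2)$. Then
$\ell_1/\ell_2=|c|$ for some $c\in K$.
\end{theorem}

\begin{remarks}\label{r1}
1. The idea of the proof comes from Kiss and Laczkovich \cite{KL}, who extended
Dehn's theorem on rectangles \cite{D}. They consider polygons whose slopes lie in
a given field, apply a map that is linear over this field to the coordinates of
the vertices, and take the signed area of the result. By varying the map, they
show that suitable quotients of sides of equidecomposable rectangles lie in the
field. We do the same with the field $K$ and with $K$-linear maps of $\cc$.

2. In \cite{KL} the restriction on the slopes guarantees that subdividing a side
does not change the invariant. Our cuts have arbitrary directions, so this fails,
and the two gluings of a common unfolding may give different values. The new step
is to control the difference. Since both polyhedra are spheres, a single linear
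condition on the map makes it vanish.

3. Related constructions are the $J$-invariant of Kenyon and Smillie \cite{KS}
and Thurston's Hermitian area form \cite{T}. The graph of Section \ref{s3} is a
train track, and the difference just mentioned is akin to the
Sah--Arnoux--Fathi invariant of an interval exchange. We use no results about
these objects.

4. Suppose that $Q_1$ can be cut along finitely many segments into a connected
piece, flat or not, which can be reglued to form $Q_2$. Then $Q_1$ and $Q_2$ have
a common unfolding. Indeed, we can make further cuts in the piece, joining its
boundary components and the vertices in its interior, until it becomes a flat
disc. Thus the number two in the theorem of \cite{C} cannot be lowered.

5. Theorem \ref{t1} decides three of the ten pairs in the problem of Demaine and
O'Rourke. The other seven, including the cube and the tetrahedron, are not decided
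here; see Section \ref{s7}.
\end{remarks}

The invariants are constructed in Section \ref{s2}. Section \ref{s3} studies a
plane graph which records the two gluings of a common unfolding. Theorem \ref{t3}
is proved in Section \ref{s4}, and is applied in Sections \ref{s5} and \ref{s6}.
The last section shows that the hypothesis on odd sets cannot be dropped.

\section{Construction of the invariants}\label{s2}
We first collect some elements of the field $K(Q)$.
\begin{lemma}\label{l1}
Let $\ell$ be the length of an edge of the polyhedron $Q$.
\begin{enumerate}[{\rm (i)}]
\item The length of every edge of $Q$ has the form $|c|\ell$ with $c\in K(Q)$.
\item We have $e^{i\ka(v)}\in K(Q)$ for every vertex $v$.
\item We have $i\cdot\ar(Q)/\ell^2\in K(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any two edges are joined by a chain of edges in which consecutive ones belong
to a common face.

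(ii) Lay out the faces around $v$ side by side, counterclockwise, with $v$ at the
origin. The edges at $v$ become vectors $a_0,\ldots,a_m$, where $a_0$ and $a_m$
are copies of the same edge. Then $e^{-i\ka(v)}=a_m/a_0=\prod_k a_k/a_{k-1}\in
K(Q)$.

(iii) A face with successive side vectors $a_1,\ldots,a_m$, taken
counterclockwise, has area $\frac12\sum_{k<l}\im(\overline{a_k}a_l)$. By (i), the
number $t=\overline{a_k}a_l/\ell^2=(a_l/a_k)|a_k|^2/\ell^2$ belongs to $K(Q)$.
Hence so does $i\im t=(t-\overline t)/2$.
\end{proof}

A {\it motion} is a map $w\mapsto\zeta w+c$ of $\cc$ with $|\zeta|=1$, and $\zeta$
is its {\it rotation factor}. A {\it half-turn} is a motion with $\zeta=-1$. We
write $[x,y]=\frac12\im(\overline x y)$. The signed area of a closed polygon with
vertices $w_0,\ldots,w_m=w_0$ is $\sum_k[w_{k-1},w_k]$, and it is preserved by
motions.

By a {\it system} we mean a finite family of abstract oriented cycles, whose edges
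are divided into pairs $\{a,a^*\}$, together with motions $h_a$ such that
$h_{a^*}=h_a^{-1}$. We denote the initial and terminal vertex of $a$ by $a^-$ and
$a^+$. A {\it placement} of the system is a map $u$ from the vertices to $\cc$
such that, for every edge $a$,
\begin{equation}\label{e1}
h_a(u(a^-))=u((a^*)^+),\qquad h_a(u(a^+))=u((a^*)^-).
\end{equation}
The {\it area} of the placement is $\ar(u)=\sum_a[u(a^-),u(a^+)]$.

\begin{lemma}\label{l2}
All placements of a system have the same area.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be placements. Let $q_a$ be the signed area of the quadrilateral
$u(a^-)$, $u(a^+)$, $v(a^+)$, $v(a^-)$; that is,
$$q_a=[u(a^-),u(a^+)]+[u(a^+),v(a^+)]-[v(a^-),v(a^+)]-[u(a^-),v(a^-)].$$
The second and fourth terms cancel when we sum around a cycle. Therefore
$\sum_a q_a=\ar(u)-\ar(v)$. By \eqref{e1}, the motion $h_a$ carries the
quadrilateral of $a$ to that of $a^*$, traversed backwards. Thus $q_{a^*}=-q_a$,
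and the sum is zero.
\end{proof}

Now let $P$ be an unfolding of $Q$, with development $z$. A {\it corner} of $P$ is
a boundary point at which the angle is not $\pi$. The corners divide
$\partial P$ into straight {\it sides}. The {\it nodes} of the cut tree are the
vertices of $Q$, the points of degree other than two, and the points that come
from corners of $P$. The points of $\partial P$ lying over the nodes divide
$\partial P$ into finitely many {\it segments}, each contained in a side.

The segments are glued in pairs $\{a,a^*\}$, one pair for each edge of the tree.
Let $g_a$ be the motion which sends $z(p)$ to $z(p^*)$ whenever $p\in a$ is glued
to $p^*\in a^*$. The gluing reverses the orientation of $\partial P$. Hence the
segments and the motions $g_a$ form a system with one cycle, and $z$ is a
placement of it. Its area is $\ar(P)=\ar(Q)$.

\begin{lemma}\label{l3}
Let $K$ be a subfield of $\cc$ containing $K(Q)$. There are $o,\beta\in\cc$ such
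that $|\beta|$ is the length of an edge of $Q$, and every $g_a$ has its rotation
factor in $K$ and maps $o+K\beta$ onto itself.
\end{lemma}
\begin{proof}
Choose an interior point of $P$ lying in the interior of a face of $Q$. Near this
point, $z$ determines a copy of that face in $\cc$. Let $o$ and $o+\beta$ be
adjacent vertices of the copy. Continuing $z$ along paths of $Q$ that avoid the
vertices, we obtain further copies of faces, which we call developed faces. Each
is reached from the first one by a chain of copies in which consecutive ones share
a side. By the definition of $K(Q)$ and induction along the chain, all vertices of
developed faces lie in $o+K\beta$.

Let $q\in Q$ be the point that comes from the midpoints of $a$ and $a^*$. The two
banks of the cut give two continuations of $z$ to a neighbourhood of $q$, and
$g_a$ carries one to the other. Thus $g_a$ maps a developed copy of a face
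containing $q$ onto another such copy, vertices to vertices. In particular, it
maps two distinct points of $o+K\beta$ into $o+K\beta$. Both claims follow.
\end{proof}

Let $K$ be as in the lemma, and let $f\colon\cc\to\cc$ be $K$-linear. For a motion
$g(w)=\zeta w+c$ with $\zeta\in K$, put
$$g^f(w)=\zeta w+f(c).$$
Then $f\circ g=g^f\circ f$, and $g\mapsto g^f$ is a homomorphism. It sends the
half-turn about $p$ to the half-turn about $f(p)$.

It follows that $f\circ z$ is a placement of the system formed by the segments and
the motions $g_a^f$. We denote its area by $\mu_f(P,Q)$. Thus
\begin{equation}\label{e2}
\mu_f(P,Q)=\sum_a[f(z(a^-)),f(z(a^+))],
\end{equation}
where $a$ runs through the segments. The polyhedron $Q$ enters this formula
through the subdivision of $\partial P$.

\begin{proposition}\label{p1}
If $\beta$ is as in Lemma \ref{l3}, then for every $K$-linear $f$ we have
$$\mu_f(P,Q)=\frac{|f(\beta)|^2}{|\beta|^2}\cdot\ar(Q).$$
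\end{proposition}
\begin{proof}
Put $\lambda=f(\beta)/\beta$ and $\varphi(w)=f(o)+\lambda(w-o)$. Then $\varphi$
agrees with $f$ on $o+K\beta$. The complex affine maps $\varphi\circ g_a$ and
$g_a^f\circ\varphi$ have the same linear part. They also agree at $o$, since
$$\varphi(g_a(o))=f(g_a(o))=g_a^f(f(o)).$$
Hence they are equal, and $\varphi\circ z$ is a placement for the motions
$g_a^f$. Its area is $|\lambda|^2\ar(Q)$. Now apply Lemma \ref{l2}.
\end{proof}

\section{The graph of the sides}\label{s3}
In this section $P$ is a common unfolding of $Q_1$ and $Q_2$, with a fixed
development $z$, and $K$ is the field generated by $K(Q_1)$ and $K(Q_2)$. The
segments belonging to $Q_j$ are called {\it $j$-segments}. Every side of $P$ is
divided into $1$-segments, and also into $2$-segments. We regard a $1$-segment and
a $2$-segment as different objects even if they coincide as sets.

Let $G$ be the graph whose vertices are the sides of $P$, and which has one edge
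for each pair $\{a,a^*\}$ of $1$-segments or of $2$-segments. This edge joins the
side containing $a$ to the side containing $a^*$. Loops and multiple edges are
allowed.

We draw $G$ on a sphere as follows. Take two discs $D_1,D_2$, and identify the
boundary of each with $\partial P$. For every pair of $j$-segments, join their
midpoints by an arc in $D_j$. Since $\partial P$ runs once around the cut tree of
$Q_j$, the pairs do not interlace, and the arcs in $D_j$ can be chosen disjoint.
They divide $D_j$ into {\it regions}, one for each node of the tree. The region of
a node is bounded by the arcs of the tree edges at that node, and by pieces of
$\partial P$ around the points lying over the node.

In each side of $P$, contract to a point the smallest subarc containing all the
midpoints on that side. We obtain a sphere on which $G$ is drawn. What remains of
$\partial P$ is a cycle through all vertices of $G$, with one edge for each
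corner. Adding these edges to $G$, we get a connected plane graph $G^+$ whose
faces are the regions.

To the edge $\{a,a^*\}$, traversed from $a$ to $a^*$, we assign the motion $g_a$.
To the added edges we assign the identity. The {\it holonomy} of a walk is the
composition of the motions met along it.

The faces of a connected component $C$ of $G$ are the components of the complement
of $C$ in the sphere. Each of them is an open disc, and has a boundary walk in
$C$.

\begin{lemma}\label{l4}
Let $\Phi$ be a face of a component $C$ of $G$. The holonomy of the boundary walk
of $\Phi$ is the identity or a half-turn. In the second case, the vertices of
$Q_1$ and $Q_2$ whose regions lie in $\Phi$ form an odd set.
\end{lemma}
\begin{proof}
Let $e$ be a side of $P$. In the cyclic order around the vertex $e$ of $G$, we meet
first the $1$-segments of $e$ from first to last, and then its $2$-segments from
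last to first. Two neighbours in this order have a common endpoint. In this way
each angle of the plane graph at $e$ determines a point of $e$.

When the boundary walk of $\Phi$ runs along the edge $\{a,a^*\}$, it passes from
the angle at $a^+$ to the angle at $(a^*)^-$, or from the angle at $a^-$ to the
angle at $(a^*)^+$. In both cases $g_a$ maps the development of the first point to
that of the second. Therefore the holonomy $h$ of the boundary walk fixes the
development of the point at which the walk starts.

Moreover, if $a\subset e$ and $a^*\subset e'$, then $g_a$ maps the line containing
$z(e)$ to the line containing $z(e')$. Thus $h$ maps a line to itself. A motion
with a fixed point and an invariant line is the identity or a half-turn.

The boundary of the region of a node $v$ crosses the tree edges at $v$ in their
cyclic order. Its holonomy is therefore a rotation through the total angle at $v$,
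and has rotation factor $e^{\pm i\ka(v)}$. As a $1$-chain of $G^+$, the boundary
of $\Phi$ is the sum of the boundaries of the regions contained in $\Phi$.
Rotation factors commute, so the rotation factor of $h$ is the product of the
numbers $e^{\pm i\ka(v)}$ over these regions. Nodes that are not vertices
contribute $1$. This proves the last statement.
\end{proof}

We call $\Phi$ an {\it odd face} if its holonomy is a half-turn.

\begin{lemma}\label{l5}
Suppose that there are no six pairwise disjoint odd sets. Then there is an
$x\in\cc$ with the following property. For every $K$-linear $f\colon\cc\to\cc$
with $f(x)=0$, one can assign a line $L_e\subset\cc$ to each side $e$ of $P$ so
that
\begin{equation}\label{e3}
g_a^f(L_e)=L_{e'}\qquad\text{whenever } a\subset e,\ a^*\subset e'.
\end{equation}
\end{lemma}
\begin{proof}
Fix a base vertex in each component $C$ of $G$. Let $H_C$ be the group of
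holonomies of the closed walks in $C$ starting at the base vertex. The graph $C$
is a deformation retract of the sphere with one point removed from each face of
$C$. By the standard presentation of the fundamental group of a punctured sphere,
$H_C$ has generators $h_1,\ldots,h_m$, one for each face, such that
\begin{equation}\label{e4}
h_1\circ\cdots\circ h_m=\mathrm{id},
\end{equation}
and each $h_k$ is conjugate to the holonomy of the boundary of its face. By Lemma
\ref{l4}, each $h_k$ is the identity or a half-turn.

By \eqref{e4}, the number of odd faces of $C$ is even. Different odd faces of $C$
give disjoint odd sets, so this number is $0$, $2$ or $4$.

At most one component has four odd faces. Indeed, suppose that $C$ and $C'$ both
do. Then $C'$ lies in a face $\Phi$ of $C$, and $C$ lies in a face $\Phi'$ of
$C'$. Every face of $C$ other than $\Phi$ is connected, misses $C'$ and has its
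boundary in $C$; so it is contained in $\Phi'$. Three odd faces of $C$ other than
$\Phi$ and three odd faces of $C'$ other than $\Phi'$ are therefore pairwise
disjoint. They give six disjoint odd sets, contrary to the assumption.

If there is a component with four odd faces, let $p_1,\ldots,p_4$ be the centres of
its four half-turns, in the order in which they occur in \eqref{e4}. Then
$p_1-p_2+p_3-p_4=0$, and we put $x=p_1-p_2$. If there is no such component, we put
$x=0$.

Let $f(x)=0$. We claim that for every $C$ the group $H_C^f=\{h^f\colon h\in H_C\}$
has an invariant line. If $C$ has no odd face, then the group is trivial. If $C$
has two odd faces, then the two half-turns are equal by \eqref{e4}, and $H_C^f$ is
generated by one half-turn. If $C$ has four odd faces, then $f(p_1)=f(p_2)$ and
$f(p_3)=f(p_4)$. In this case $H_C^f$ is generated by the half-turns about
$f(p_1)$ and $f(p_3)$, and a line through these points is invariant. This proves
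the claim.

Let $L$ be an invariant line of $H_C^f$. For a vertex $e$ of $C$, put
$L_e=h^f(L)$, where $h$ is the holonomy of a walk in $C$ from the base vertex to
$e$. This line does not depend on the walk, and so \eqref{e3} holds.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}
Let $P$ be a common unfolding. Let $x$ be given by Lemma \ref{l5}, and let $f$ be
$K$-linear with $f(x)=0$. We first prove that
\begin{equation}\label{e5}
\mu_f(P,Q_1)=\mu_f(P,Q_2).
\end{equation}

For each side $e$ of $P$, form the cycle $W_e$ which runs forward along the
$1$-segments of $e$ and returns along its $2$-segments. The cycles $W_e$, with the
pairs $\{a,a^*\}$ and the motions $g_a^f$, form a system. The map $f\circ z$ is a
placement of it; note that \eqref{e1} is unaffected when both $a$ and $a^*$ are
reversed. By \eqref{e2}, the area of this placement is
$\mu_f(P,Q_1)-\mu_f(P,Q_2)$.

Let $\pi_e$ be the orthogonal projection onto the line $L_e$ of Lemma \ref{l5}. If
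$a\subset e$ and $a^*\subset e'$, then \eqref{e3} gives
$g_a^f\circ\pi_e=\pi_{e'}\circ g_a^f$. Hence we obtain another placement of the
same system by using $\pi_e\circ f\circ z$ on the vertices of $W_e$. In this
placement every cycle lies on a line, so its area is zero. Now \eqref{e5} follows
from Lemma \ref{l2}.

Let $\beta_j$ be given by Lemma \ref{l3} for $Q_j$. By (i) of Lemma \ref{l1}, we
may assume that $\ell_j=|\beta_j|$. Since $\ar(Q_1)=\ar(Q_2)$, Proposition
\ref{p1} and \eqref{e5} give
\begin{equation}\label{e6}
|f(\beta_1)|/\ell_1=|f(\beta_2)|/\ell_2\qquad\text{whenever } f(x)=0.
\end{equation}

If $\beta_1/\beta_2\in K$, then we take $c=\beta_1/\beta_2$. Otherwise $\beta_1$
and $\beta_2$ are linearly independent over $K$, and one of them lies outside
$Kx$. Then there is a $K$-linear map $f\colon\cc\to K$ which vanishes at $x$, but
not at both $\beta_1$ and $\beta_2$. By \eqref{e6} it vanishes at neither, and
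$c=f(\beta_1)/f(\beta_2)$ is an element of $K$ with $|c|=\ell_1/\ell_2$.
\hfill$\square$

\medskip
The following consequence is often easier to apply.
\begin{cor}\label{c2}
Suppose that there are no six pairwise disjoint odd sets. Suppose also that there
is a field embedding $\sigma\colon K\to\cc$ which is the identity on $K(Q_1)$ and
complex conjugation on $K(Q_2)$. Then $Q_1$ and $Q_2$ have no common unfolding.
\end{cor}
\begin{proof}
Assume that they have one, and put $s_j=i\cdot\ar(Q_j)/\ell_j^2$. By (iii) of
Lemma \ref{l1}, $s_j$ is a purely imaginary element of $K(Q_j)$. The areas are
equal, so Theorem \ref{t3} gives
$$c\,\overline c=\ell_1^2/\ell_2^2=s_2/s_1$$
for some $c\in K$. The embedding $\sigma$ commutes with conjugation on $K(Q_1)$ and
on $K(Q_2)$, hence on $K$. Applying it, we obtain $|\sigma(c)|^2=-s_2/s_1<0$, which
is impossible.
\end{proof}

\section{Platonic solids}\label{s5}
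We now prove Theorem \ref{t1}. Let $Q_2$ be a regular octahedron. Its vertices have
curvature $2\pi/3$, and $K(Q_2)=\qq(\zeta_3)$. Let $Q_1$ be a regular tetrahedron,
a cube or a regular dodecahedron. Then $Q_1$ has $4m$ vertices of curvature
$\pi/m$, where $m=1$, $2$ or $5$, respectively.

Let $A$ be an odd set, with a suitable choice of signs, and let $k$ be the sum of
the signs of the vertices of $Q_1$ in $A$. Multiply the sum $\sum_{v\in
A}\pm\ka(v)$ by $3$. The vertices of $Q_2$ then contribute multiples of $2\pi$, so
$3k/m$ is an odd integer. As $m$ is prime to $3$, it follows that $k$ is an odd
multiple of $m$. Thus $A$ contains at least $m$ of the $4m$ vertices of $Q_1$.
Consequently, there are at most four pairwise disjoint odd sets.

If $Q_1$ is a cube or a dodecahedron, then $K(Q_1)=\qq(\zeta_n)$ with $n=4$ or
$n=5$. Since $n$ is prime to $3$, the field $K=\qq(\zeta_{3n})$ has an automorphism
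which fixes $\zeta_n$ and sends $\zeta_3$ to $\overline{\zeta_3}$. By Corollary
\ref{c2}, there is no common unfolding.

Finally, let $Q_1$ be a tetrahedron, and suppose that there is a common unfolding.
Here $K=\qq(\zeta_3)$. Comparing areas we get $\sqrt3\,\ell_1^2=2\sqrt3\,\ell_2^2$.
By Theorem \ref{t3}, we have $|c|^2=2$ for some $c\in K$. Write $c=(r+s\zeta_3)/t$,
where $r,s,t$ are integers without a common factor. Then
$$r^2-rs+s^2=2t^2.$$
The left side is even only if $r$ and $s$ are both even. But then it is divisible
by $4$, and $t$ is even as well. This contradiction proves the theorem.
\hfill$\square$

\section{Generic polyhedra}\label{s6}
In this section we prove Theorem \ref{t2} and Corollary \ref{c1}. In both parts of
the theorem we apply Corollary \ref{c2} with $Q_1=Q$, and we denote the other
polyhedron by $Q_2$.

Let $A$ be an odd set, with a suitable choice of signs. Let $\rho_j$ be the product
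of the numbers $e^{\pm i\ka(v)}$ over the vertices of $Q_j$ in $A$. Then
\begin{equation}\label{e7}
\rho_1\rho_2=-1,\qquad \rho_1\in K(Q),
\end{equation}
by (ii) of Lemma \ref{l1}. We shall show that $\rho_2=1$. It then follows that
$\rho_1=-1$, so the vertices of $Q$ in $A$ have total curvature at least $\pi$.
Hence there are at most four pairwise disjoint odd sets. Thus in each part we have
to do two things: construct $\sigma$, and prove $\rho_2=1$.

\medskip
(i) Put $u=e^{2i\theta_1}$ and $v=e^{2i\theta_2}$. By the law of sines, the
triangle is similar to the one with vertices $0$, $1$ and $u(v-1)/(uv-1)$. Since
$\overline u=1/u$ and $\overline v=1/v$, we have $K(Q_2)\subset\qq(u,v)$.

As $u$ and $v$ are algebraically independent over $K(Q)$, the field $K(Q)(u,v)$ has
an automorphism which fixes $K(Q)$ and inverts $u$ and $v$. Its restriction to $K$
is the required $\sigma$.

At the three vertices of $Q_2$, the values of $e^{i\ka}$ are $1/u$, $1/v$ and $uv$.
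Thus $\rho_2$ is a monomial in $u^{\pm1}$ and $v^{\pm1}$. By \eqref{e7} it belongs
to $K(Q)$, and so it equals $1$. This proves (i).

\medskip
In the situation of Corollary \ref{c1}, the numbers $e^{2i\theta_1},\ldots,
e^{2i\theta_4}$ are algebraically independent over $\qq$, by the
Lindemann--Weierstrass theorem. The field of the second triangle is contained in
$\qq(e^{2i\theta_3},e^{2i\theta_4})$. Therefore (i) applies, and the corollary
follows.

\medskip
(ii) The field $k=K(Q)(i)$ is countable. Hence almost every choice of the $n$
points has the following two properties.
\begin{enumerate}[(a)]
\item The $3n$ coordinates are algebraically independent over $k$.
\item If $\theta_1,\theta_2,\theta_3$ are the angles of a triangle spanned by three
of the points, and $\ep_1,\ep_2,\ep_3\in\{0,1,-1\}$ are not all equal, then
$\sum_j\ep_j\theta_j$ is not a multiple of $\pi/2$.
\end{enumerate}
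Fix such points. Fields and curvatures are unchanged by similarities, so in
checking the hypotheses of Corollary \ref{c2} we may take $Q_2$ to be the boundary
of the convex hull itself. By (a), its faces are triangles.

Let $M$ be the field generated over $k$ by the coordinates. For a face $F$ put
$D_F=|a\times b|^2$, where $a,b\in\rr^3$ are two side vectors of $F$. This is a
polynomial in the coordinates.

We claim that no nonempty product of distinct $D_F$'s is a square in $M$.
Otherwise, by (a), the product would be the square of a polynomial with complex
coefficients. Let $F=pqr$ be one of the faces occurring in the product. Substitute
points such that $p,q,r$ are distinct and collinear, and no other triple is
collinear. Then displace $r$ by a vector $(s,t)$ in the plane orthogonal to the
line $pq$. Now $D_F=|p-q|^2(s^2+t^2)$, while the other factors are nonzero at
$s=t=0$. Thus the homogeneous part of lowest degree of the product is a nonzero
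multiple of $s^2+t^2$. This is not a square, which proves the claim.

Let $M'$ be obtained from $M$ by adjoining all the positive square roots
$\sqrt{D_F}$. By the claim, for every face $F$ there is an automorphism $\sigma_F$
of $M'$ over $M$ which changes the sign of $\sqrt{D_F}$ and fixes the other roots.

In a planar copy of $F$, the quotient of the side vectors $b$ and $a$ is
$$\big(\langle a,b\rangle\pm i\sqrt{D_F}\big)/|a|^2.$$
Hence $K\subset M'$, and the product of all the $\sigma_F$ acts on $K(Q_2)$ as
complex conjugation. It fixes $K(Q)$, so its restriction to $K$ is the required
$\sigma$.

It remains to prove $\rho_2=1$. Write $\rho_2=\exp\big(i\sum_v\ep_v\ka(v)\big)$,
where $v$ runs through the vertices of $Q_2$ and $\ep_v\in\{0,1,-1\}$. Let
$\theta_{F,v}$ be the angle of $F$ at $v$. Then
$$\rho_2^{-2}=\prod_F\eta_F,\qquad\text{where}\quad
\eta_F=\exp\Big(2i\sum_{v\in F}\ep_v\theta_{F,v}\Big).$$
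If $a,b$ are the side vectors of $F$ issuing from $v$, then
$$e^{2i\theta_{F,v}}=\frac{\langle a,b\rangle+i\sqrt{D_F}}
{\langle a,b\rangle-i\sqrt{D_F}}.$$
Therefore $\sigma_F$ inverts $\eta_F$ and fixes the other factors. By \eqref{e7}, it
also fixes $\rho_2$. Thus $\eta_F^2=1$; that is, $\sum_{v\in F}\ep_v\theta_{F,v}$ is
a multiple of $\pi/2$.

By (b), $\ep_v$ is the same at the three vertices of $F$. This holds for every
face, so $\ep_v$ is constant. Since the curvatures add up to $4\pi$, we obtain
$\rho_2=1$. \hfill$\square$

\section{The role of the odd sets}\label{s7}
Theorem \ref{t3} is false without an assumption on odd sets. To see this we use the
familiar device of a rolling belt \cite[Chapter 25]{DO}.

Let $P$ be a parallelogram with sides $2$ and $\sqrt3$ and with area $2$. Gluing the
two shorter sides by a translation, we get a cylinder of circumference $2$ and
height $1$. If we flatten the cylinder and close both ends, we obtain a doubly
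covered unit square.

Alternatively, fold each of the longer sides at its midpoint. The two shorter sides
then form a closed geodesic of length $2\sqrt3$. The surface is a cylinder of this
circumference and of height $1/\sqrt3$, with one end flattened and closed. Closing
the other end to match, we obtain a doubly covered rectangle with sides $\sqrt3$
and $1/\sqrt3$.

Both polyhedra have the field $\qq(i)$. However, $\sqrt3$ is not the modulus of an
element of $\qq(i)$, since $3$ is not a sum of two rational squares. In this example
each of the eight vertices forms an odd set by itself.

The seven remaining pairs of Platonic solids also have six disjoint odd sets. Each
Platonic solid other than the octahedron has four on its own, and a vertex of the
octahedron together with a vertex of the icosahedron is an odd set. Theorem
\ref{t3} therefore says nothing about these pairs. We do not know whether any of
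them has a common unfolding.

\end{document}
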